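# SINGULAR PROJECTIVE VARIETIES WITH POSITIVE DUAL DEFECT

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that every normal projective variety with positive dual defect has a canonical almost holomorphic fibration, whose fibers have Picard number one and determine the defect. In particular, a normal variety with degenerate Gauss map has Picard number one. If the singularities are canonical, or if they are log canonical and the defect is at least half the dimension, the contact lines span a $K$-negative extremal ray. For $\varepsilon$-log canonical varieties in these ranges, the fibers are cones over a bounded family once the difference between dimension and defect is fixed.

## INTRODUCTION

Let $X\subset\mathbb P^N$ be a complex projective variety of dimension $n$, with dual variety $X^*$. One expects $X^*$ to be a hypersurface. The number $\operatorname{def}(X)=N-1-\dim X^*$ measures the failure of this expectation, and $X$ is called *defective* when it is positive.

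The global structure of defective varieties is understood in two settings. If $X$ is smooth, Beltrametti, Fania and Sommese [BFS92] proved that it has an extremal contraction $X\to Z$ whose general fiber $F$ has Picard number one, with $\operatorname{def}(X)=\operatorname{def}(F)-\dim Z$. Moreover $F$ is a linear space if $\operatorname{def}(X)\ge n/2$, by Ein [Ein85], or if $\operatorname{def}(X)\ge5$, by a recent preprint of Fedorov [Fed26]. See [LPS96] for ample and spanned line bundles on smooth varieties. If $X$ is toric and $\mathbb Q$-factorial, Casagrande and Di Rocco [CDR08] obtained a fibration with the same formula, the fibers being projective joins. Arbitrary defective toric varieties were then described combinatorially in [Est18, FI21].

The smooth theory rests on the normal bundle of a contact locus, and the toric theory rests on the torus action. The lack of a general singular theory was pointed out in [CDR08]. We show here that the fibration exists as soon as $X$ is normal. By a *contact line* we mean a limit of lines contained in general contact loci.

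**Theorem 3.1.** *Let $X\subset\mathbb P^N$ be normal and defective. There is an almost holomorphic fibration $\phi\colon X\dashrightarrow Z$, unique up to birational modification of $Z$, whose general fiber $F$ satisfies:*

(i) $\operatorname{def}(X)=\operatorname{def}(F)-\dim Z$;

(ii) *$F$ is normal, has Picard number one, and is connected by chains of contact lines of $X$.*

The formula in (i) comes from Theorem 2.2, which holds with no assumption on the singularities. It turns the inequality of [LS87, Proposition 3.5] and [CDR08, Proposition 5.1] into an equality for defective varieties.

A first application concerns Gauss maps. A smooth variety with degenerate Gauss map is linear [GH79, Zak93], while the singular ones form a large class which has not been classified (see [AGL99]).

**Theorem 3.2.** *A normal projective variety with degenerate Gauss map has Picard number one and is connected by chains of lines.*

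For the singularities of the minimal model program we obtain a morphism.

**Theorem 5.3.** *Let $X\subset\mathbb P^N$ be defective. Assume that*

(a) *$X$ has canonical singularities, or*

(b) *$X$ is log canonical and $\operatorname{def}(X)\ge n/2$.*

*Then the contact lines span a $K_X$-negative extremal ray. Its contraction $\psi\colon X\to Y$ is of fiber type, and a general fiber $G$ satisfies $\operatorname{def}(X)=\operatorname{def}(G)-\dim Y$. If $X$ is $\mathbb Q$-factorial, then $\psi$ is the fibration of Theorem 3.1.*

The bound $n/2$ in (b) is sharp (Example 4.3).

The fibers need not be linear, even for large defect. However, there are only boundedly many of them up to forming cones.

**Theorem 6.1.** *For every $r\ge0$ and $0<\varepsilon\le1$ there is an integer $C=C(r,\varepsilon)$ with the following property. Let $X$ be a defective $\varepsilon$-log canonical variety satisfying* (a) *or* (b), *with $n-\operatorname{def}(X)=r$. Then in Theorem 3.1 we have $\dim Z\le r/2$, and $F$ is a linear space or a cone, with possibly empty vertex, over a variety of degree at most $C$ in $\mathbb P^C$.*

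The constant depends on neither $n$ nor $N$. As a consequence, the fibration in toric joins of [CDR08] exists for every variety with $\varepsilon$-log canonical abelian quotient singularities, toric or not, when $n$ is large with respect to $r$ and $\varepsilon$ (Corollary 6.2).

## Contents

1. Notation and preliminaries
2. The dual defect of a fibration
3. Normal varieties
4. The canonical degree of contact lines
5. The extremal contraction
6. Boundedness of the fibers

## 1. Notation and preliminaries

We work over $\mathbb C$. Throughout, $X\subsetneq\mathbb P^N$ is an integral projective variety of dimension $n$, $L$ is its hyperplane class, and $\rho_X$ is the rank of its group of Cartier divisors modulo numerical equivalence.

We follow [KM98] for singularities. A normal variety with $K_X$ $\mathbb Q$-Cartier is *canonical*, *$\varepsilon$-log canonical*, or *log canonical* if all its discrepancies $a(E,X)$ are at least $0$, $\varepsilon-1$, or $-1$, respectively.

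**Conormal varieties.** The bundle of lines in the fibers of $T^*\mathbb P^N$ is the incidence variety in $\mathbb P^N\times(\mathbb P^N)^*$. The dual of its tautological bundle has class $h+h'$, where $h$ and $h'$ are the two hyperplane classes.

The conormal variety $I_X$ is the closure of the set of pairs $(x,H)$ with $x\in X_{reg}$ and $H$ tangent to $X$ at $x$. It has dimension $N-1$, and its second projection is $X^*$. The fiber over $H$ is the *contact locus* $\Lambda_H\subset X$. For general $H\in X^*$ it is a linear space of dimension $\operatorname{def}(X)$, by reflexivity [GKZ94, Chapter 1]. The defect is unchanged if $\mathbb P^N$ is linearly embedded in a larger space.

Let $W\subset\mathbb P^N\times(\mathbb P^N)^*$ be a subvariety of dimension $w$, and set $\mu_j(W)=h^jh'^{\,w-j}\cdot W\ge0$. The general fiber of the second projection of $W$ onto its image has dimension
$$\min\{j\mid \mu_j(W)>0\}.\tag{1}$$
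Indeed $h'^{\,w-j}\cdot W=0$ when $w-j$ exceeds the dimension of the image, and $h$ is ample on the fibers.

**Fibrations.** An *almost holomorphic fibration* is a dominant rational map $\phi\colon X\dashrightarrow Z$ which restricts to a proper morphism $X^0\to Z^0$ of dense open subsets, with integral general fiber $F$. Thus $F$ is closed in $\mathbb P^N$. We allow $Z$ to be a point, and we write $m=\dim Z$.

We shrink $Z^0$ freely. In particular we take it smooth and affine, with regular functions $z_1,\dots,z_m$ whose differentials trivialize its cotangent bundle.

**Chains of lines.** Let $\mathcal V$ be an irreducible closed subset of the Grassmannian whose lines lie in $X$ and cover $X$. Two points are *$\mathcal V$-equivalent* if a connected chain of these lines joins them.

**Theorem 1.1** ([Cam81], [Kol96, IV.4.16]). *If $X$ is normal, there is an almost holomorphic fibration on $X$ whose fibers over $Z^0$ are $\mathcal V$-equivalence classes.*

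The general fiber is integral because it is normal and connected. The next lemma is a numerical form of [Kol96, IV.3.13.3].

**Lemma 1.2.** *An irreducible curve $C$ contained in a $\mathcal V$-equivalence class is numerically proportional to the lines of $\mathcal V$.*

*Proof.* Let $D$ be a Cartier divisor of degree zero on these lines. Fix a point $x$ in the class, and let $R_k$ be the closed set of points joined to $x$ by a chain of at most $k$ lines. Since $\mathbb C$ is uncountable, $C$ lies in some $R_k$. We show that $D\cdot C=0$ by induction on $k$.

There is a $\mathbb P^1$-bundle $S\to T$ over a smooth projective curve, with a map to $X$ sending its fibers to lines of $\mathcal V$, and with two sections: the first dominates $C$, and the second maps into $R_{k-1}$. The pull-back of $D$ to $S$ comes from $T$, so it has the same degree on both sections. On the second one this degree is zero by induction. ∎

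## 2. The dual defect of a fibration

In this section $X$ has arbitrary singularities, and $\phi\colon X\dashrightarrow Z$ is an almost holomorphic fibration. For $z\in Z^0$ general, with fiber $F$, set
$$I_z=\{(x,H)\in I_X\mid x\in F\}.$$
This variety is irreducible of dimension $N-1-m$. Indeed $I_X$ is irreducible and is a projective bundle over $X_{reg}$, and the complement of this bundle meets $I_z$ in smaller dimension.

Over the smooth locus, $I_z$ is cut out in $I_F$ by $m$ equations. We need to control these equations over the singular locus. Step 1 below is the isotropy argument familiar from the study of Thom's condition, see [HMS84].

**Lemma 2.1.** *For general $z$ there is an integer $e>0$ such that*
$$(h+h')^m\cap[I_F]=e\,[I_z].$$

*Proof.* The graph of $X^0\to Z^0$ is closed in $\mathbb P^N\times Z^0$, because this morphism is proper. Let
$$\mathcal C\subset T^*(\mathbb P^N\times Z^0)=T^*\mathbb P^N\times Z^0\times\mathbb C^m$$
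be the closure of the conormal bundle of its smooth locus. It is irreducible of dimension $N+m$. We write its points as $(x,\eta,z,p)$, and set $\phi_j=z_j\circ\phi$.

Let $U\subset X^0$ be the open set where both $X$ and $\phi$ are smooth. Over $x\in U$, the variety $\mathcal C$ is given by
$$\eta|_{T_xX}+\sum_jp_j\,d\phi_j=0.\tag{2}$$

*Step 1. After shrinking $Z^0$, every point of $\mathcal C$ with $\eta=0$ has $p=0$.*

The Liouville form $\eta\,dx+\sum p_j\,dz_j$ vanishes on a dense open subset of $\mathcal C$, so it pulls back to zero on a resolution. Every subvariety of $\mathcal C$ is dominated by a subvariety of the resolution. Hence the form vanishes on the smooth locus of every subvariety of $\mathcal C$.

On a component of $\mathcal C\cap\{\eta=0\}$ this says that $\sum p_j\,dz_j=0$. If the component dominates $Z^0$, the $dz_j$ are generically independent on it, and so $p=0$. We remove from $Z^0$ the closures of the images of the other components.

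*Step 2. The equations extend to a birational model of $I_F$.*

Let $W$ be the reduced fiber over $z$ of the projectivization of $\mathcal C$. It is a projective scheme, and by Step 1 the projection $[\eta:p]\mapsto[\eta]$ is a morphism $\pi$ on $W$. The $p_j$ are sections of a line bundle on $W$ with class $\pi^*(h+h')$.

By (2), $\pi$ identifies the part of $W$ over $F\cap U$ with the projectivized conormal bundle of $F\cap U$. For general $z$ this part is dense in $W$: its complement has dimension at most $N-2$, whereas every component of $W$ has dimension at least $N-1$. Therefore $\pi\colon W\to I_F$ is birational.

*Step 3. The common zero set of the $p_j$ on $W$ is identified by $\pi$ with $I_z$.*

By (2), this zero set contains the copy of $I_z$ given by $p=0$. Conversely, suppose that $(x,\eta,z,0)\in\mathcal C$ with $\eta\ne0$. Write it as a limit of points $(x_\nu,\eta_\nu,z_\nu,p_\nu)\in\mathcal C$ with $x_\nu\in U$.

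Extend each $\phi_j$ to a regular function $\widetilde\phi_j$ on a neighborhood of $x$ in $\mathbb P^N$. By (2), the covector
$$\eta_\nu+\sum_jp_{\nu,j}\,d\widetilde\phi_j(x_\nu)$$
is conormal to $X$ at $x_\nu$. It converges to $\eta$, so $(x,[\eta])\in I_X$.

Thus the $m$ sections $p_j$ vanish together on an irreducible subset of codimension $m$ in $W$. Their localized top Chern class is a positive multiple of its fundamental class [Ful98, Proposition 14.1]. Pushing forward by $\pi$ gives the statement. ∎

**Theorem 2.2.** *Let $\phi\colon X\dashrightarrow Z$ be an almost holomorphic fibration, with general fiber $F$.*

(i) *For general $(x,H)\in I_X$, the contact locus $\Lambda_H$ meets the fiber through $x$ in dimension $\max(0,\operatorname{def}(F)-\dim Z)$.*

(ii) *We have $\operatorname{def}(F)>\dim Z$ if and only if $X$ is defective and its general contact locus lies in a fiber. In that case*
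$$\operatorname{def}(X)=\operatorname{def}(F)-\dim Z,$$
*and there is a dominant rational map $X^*\dashrightarrow Z$ whose general fiber has closure $F^*$.*

*Proof.* By Lemma 2.1,
$$e\,\mu_j(I_z)=\sum_{i=0}^m\binom mi\mu_{j+i}(I_F).$$
All terms are nonnegative. By (1), the first nonzero $\mu_i(I_F)$ occurs for $i=\operatorname{def}(F)$. Hence the first nonzero $\mu_j(I_z)$ occurs for $j=\max(0,\operatorname{def}(F)-m)$. The fibers of $I_z\to(\mathbb P^N)^*$ are the sets $\Lambda_H\cap F$, so (1) gives (i).

Suppose that $\operatorname{def}(F)>m$. Then $\Lambda_H\cap F$ contains a projective curve. If $\Lambda_H\not\subset F$, there is a regular function $g$ on $Z^0$ such that $g\circ\phi$ is nonconstant on $\Lambda_H\cap X^0$. Choose one of its values $c\ne g(z)$. The closure of $\{g\circ\phi=c\}$ in $\Lambda_H$ is a hypersurface disjoint from $F$. This is impossible, because a hypersurface in a projective space meets every projective curve. So $\Lambda_H\subset F$.

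The converse implication and the formula now follow from (i). Finally, consider the rational map $H\mapsto\phi(\Lambda_H)$. The closure of its general fiber is the image of $I_z$. This image lies in $F^*$ and has dimension $N-1-m-\operatorname{def}(X)=\dim F^*$. ∎

The formula of [CDR08, Theorem 5.2] therefore holds in complete generality.

**Corollary 2.3.** *If every line of $X$ through a general point lies in a fiber of $\phi$, then $\operatorname{def}(X)=\max(0,\operatorname{def}(F)-\dim Z)$.*

## 3. Normal varieties

Let $X$ be defective. From now on $\mathcal V$ is the closure of the family of lines contained in general contact loci. It is irreducible, and its members are the contact lines.

**Theorem 3.1.** *Let $X\subset\mathbb P^N$ be normal and defective. There is an almost holomorphic fibration $\phi\colon X\dashrightarrow Z$, unique up to birational modification of $Z$, whose general fiber $F$ satisfies:*

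(i) $\operatorname{def}(X)=\operatorname{def}(F)-\dim Z$;

(ii) *$F$ is normal, has Picard number one, and is connected by chains of contact lines of $X$.*

*Proof.* Let $\phi$ be the fibration given by Theorem 1.1. A general contact locus lies in one equivalence class, so (i) follows from Theorem 2.2. In (ii) only the Picard number requires proof. By Lemma 1.2, applied to $F$, it is enough to show that the contact lines lying in $F$ form an irreducible family.

Let $\mathcal U=\{(x,\ell)\mid \ell\in\mathcal V,\ x\in\ell\}$. Consider the variety of triples $(x,H,\ell)$ with $(x,H)\in I_X$ general and $x\in\ell\subset\Lambda_H$. It is birational to a projective bundle over $I_X$, which is birational to a projective bundle over $X$. Its function field is thus purely transcendental over $\mathbb C(X)$, and it contains $\mathbb C(\mathcal U)$. So $\mathbb C(X)$ is algebraically closed in $\mathbb C(\mathcal U)$.

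Since $F$ is integral, $\mathbb C(Z)$ is algebraically closed in $\mathbb C(X)$, and hence in $\mathbb C(\mathcal U)$. The general fiber of $\mathcal U|_{X^0}\to Z^0$ is therefore irreducible. Every contact line meeting $F$ lies in $F$, so the image of this fiber in $\mathcal V$ is the family in question.

For uniqueness, let $\phi'$ be another fibration satisfying (i) and (ii). By Theorem 2.2 it contracts a general contact line. By continuity it is constant along every contact line which meets the open set where it is proper. Its fibers there are closed in $X$, so they are unions of $\mathcal V$-equivalence classes. By (ii), a general fiber is a single class. ∎

We call $\phi$ the *contact fibration* of $X$. If $r=n-\operatorname{def}(X)$, then (i) reads
$$\dim F-\operatorname{def}(F)=r-2\dim Z.\tag{3}$$
In particular $\dim Z\le r/2$, and $\dim F\ge(n+\operatorname{def}(X))/2$.

**Theorem 3.2.** *A normal projective variety with degenerate Gauss map has Picard number one and is connected by chains of lines.*

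*Proof.* The closure of a general fiber of the Gauss map of $X$ is a linear space $\Gamma$ of positive dimension [GH79, Zak93]. For general $(x,H)\in I_X$, the space $\Gamma$ through $x$ lies in $\Lambda_H$. So $X$ is defective, and $\Gamma$ lies in a general fiber of the contact fibration. In particular $\Gamma\subset X^0$. By Theorem 3.1 it suffices to show that $Z$ is a point.

Let $\widehat\Gamma\subset\widehat X\subset\mathbb C^{N+1}$ be the affine cones. Let $T$ be the common tangent space of $\widehat X$ at the general points of $\widehat\Gamma$. By continuity, $T$ lies in the Zariski tangent space of $\widehat X$ at *every* point of $\widehat\Gamma$.

Pull back a regular function on $Z^0$ to a function $g$ on the punctured cone over $X^0$. It is homogeneous of degree zero. For $v\in T$, the function
$$y\longmapsto dg_y(v),\qquad y\in\widehat\Gamma\smallsetminus\{0\},$$
can be computed with any local extension of $g$ to $\mathbb C^{N+1}$, because $v$ is a Zariski tangent vector at $y$. It is therefore regular. Being homogeneous of degree $-1$, it is a section of $\mathcal O_\Gamma(-1)$, so it vanishes.

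Thus $dg=0$ at a general point of $\widehat X$. Every regular function on the affine variety $Z^0$ is then constant, and $Z$ is a point. ∎

For a morphism with small target, no information on lines is needed to compute the defect.

**Corollary 3.3.** *Let $X$ be normal, and let $f\colon X\to Y$ be a surjective morphism with connected fibers onto a projective variety with $\dim Y\le n/2$. If $G$ is a general fiber, then $\operatorname{def}(X)=\max(0,\operatorname{def}(G)-\dim Y)$.*

*Proof.* If $X$ is not defective, Theorem 2.2 gives $\operatorname{def}(G)\le\dim Y$. Otherwise, a general fiber $F$ of the contact fibration has $\rho_F=1$ and $\dim F>\dim Y$. So $f$ contracts $F$, and Theorem 2.2 applies again. ∎

*Remark* 3.4. Theorem 3.1 fails without normality. The tangent developable of a twisted cubic has defect one, and its contact lines are pairwise disjoint. The equivalence classes are thus lines $F$ moving in a one-dimensional family, and $\operatorname{def}(F)-1=0$.

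## 4. The canonical degree of contact lines

On a smooth variety, a contact line has anticanonical degree $(n+\operatorname{def}(X)+2)/2$ [Ein86]. On a singular variety all contact lines may meet the singular locus, and no such formula holds. In this section we bound the degree from below, by combining discrepancies with the classical focal equation of a family of linear spaces.

**Proposition 4.1.** *Let $X$ be covered by an irreducible family of linear spaces of dimension $k\ge1$, and let $\ell$ be a line in a general member.*

(i) *If $X$ is canonical, then $-K_X\cdot\ell\ge k+1$.*

(ii) *If $X$ is log canonical, then $-K_X\cdot\ell\ge 2k+1-n$.*

*Proof.* Cut the parameter space, inside the Grassmannian, with general hyperplanes, and pass to an open subset of a component. We obtain a $\mathbb P^k$-bundle $P\to B$ over a smooth variety of dimension $n-k$, with a dominant, generically finite morphism $\pi\colon P\to X$. Write
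$$K_P=\pi^*K_X+R,$$
where both canonical divisors are defined by the same rational $n$-form. If $\ell$ lies in a general fiber $\Lambda$, then
$$-K_X\cdot\ell=k+1+R\cdot\ell.\tag{4}$$
Only the components of $R$ dominating $B$ contribute to $R\cdot\ell$.

Let $D\subset P$ be a prime divisor. Its valuation restricts on $\mathbb C(X)$ to $e\cdot\operatorname{ord}_E$, for a prime divisor $E$ over $X$ and an integer $e\ge1$. By the ramification formula, as in the proof of [KM98, Proposition 5.20], the coefficient of $D$ in $R$ is
$$e\,(a(E,X)+1)-1.$$
If $X$ is canonical this is nonnegative, and (4) gives (i).

If $X$ is log canonical, the coefficient is at least $-1$, and it is nonnegative unless $\pi(D)\subset\operatorname{Sing}X$. Let $\Sigma$ be the reduced sum of the prime divisors mapped into $\operatorname{Sing}X$. Then $R\ge-\Sigma$, so it remains to prove that $\Sigma\cdot\ell\le n-k$.

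Let $b\in B$ correspond to $\Lambda$. We have $T_bB\subset\operatorname{Hom}(\widehat\Lambda,\mathbb C^{N+1}/\widehat\Lambda)$. The map $P\to\mathbb P^N$ is an immersion at $[y]\in\Lambda$ exactly when
$$T_bB\longrightarrow\mathbb C^{N+1}/\widehat\Lambda,\qquad v\longmapsto v(y)$$
is injective. This is a matrix of linear forms in $y$, of rank $n-k$ for general $y$. Choose a nonzero minor $\Delta$ of order $n-k$.

If $\Delta(y)\ne0$, then $X$ contains a smooth $n$-dimensional analytic germ through $[y]$. A normal variety is analytically irreducible, so $X$ is smooth at $[y]$. Hence $\Sigma|_\Lambda$ is supported on $\{\Delta=0\}$. It is reduced because $b$ is general, so its degree is at most $n-k$. ∎

**Corollary 4.2.** *Let $X\subset\mathbb P^{n+1}$ be a hypersurface with $\dim X^*=r<n$. If $X$ is canonical, then $\deg X\le r+1$. If $X$ is log canonical, then $\deg X\le 2r+1$.*

*Proof.* Apply Proposition 4.1 to the contact loci, with $k=n-r$ and $-K_X\cdot\ell=n+2-\deg X$. ∎

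For instance, let $A\subset\mathbb Z^r$ be a full-dimensional configuration of at least $r+3$ points. If its discriminant has degree greater than $2r+1$, then the discriminant hypersurface is not log canonical.

*Example* 4.3. Let $X\subset\mathbb P^{3t-1}$ be the join of $t\ge2$ smooth cubic curves lying in independent planes. It is a complete intersection of $t$ cubics, so $K_X\sim0$. Its affine cone is a product of simple elliptic singularities, so $X$ is log canonical. The dual variety is the join of the dual curves. Hence
$$n=2t-1,\qquad\operatorname{def}(X)=t-1=\frac{n-1}2.$$
Equality holds in Proposition 4.1 (ii), and $X$ has no $K_X$-negative curves. With conics in place of cubics, the join is canonical and equality holds in (i).

*Example* 4.4. Let $J$ be the join of $t\ge3$ rational normal curves of degree $a>2t$, with independent linear spans. It is toric and $\mathbb Q$-factorial, with $-K_J\equiv\frac{2t}aL$ and $\operatorname{def}(J)=t-1$. A general hyperplane section $X$ has abelian quotient singularities, dimension $n=2t-2$, and defect $n/2-1$. Its canonical class $(1-\frac{2t}a)L$ is ample.

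## 5. The extremal contraction

In this section $X$ is normal and defective, $\phi\colon X\dashrightarrow Z$ is its contact fibration, and $\ell$ is a contact line. We compare two dimension estimates: large subvarieties contain curves proportional to $\ell$, and long extremal rays have large fibers.

**Lemma 5.1.** *Every closed subvariety $\Phi\subset X$ with $\dim\Phi>m$ contains a curve numerically proportional to $\ell$.*

*Proof.* Shrink $Z^0$ so that $\phi$ is flat. Let $Z'$ be the closure of its image in the Hilbert scheme of $X$, and let $X'\subset Z'\times X$ be the universal family. Then $\dim Z'=m$, and $X'\to X$ is surjective.

The scheme $X'\times_{Z'}X'$ is flat over $Z'$ with irreducible generic fiber, so it is irreducible. For each $k$, the pairs of points joined in $X$ by at most $k$ contact lines form a closed subset of it. These countably many closed subsets cover a dense open set, so one of them is the whole space. Thus every fiber of $X'\to Z'$ lies in one equivalence class.

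The preimage of $\Phi$ in $X'$ has dimension greater than $m$. It therefore contains a curve lying in a fiber over $Z'$. This curve embeds in $\Phi$, and Lemma 1.2 applies. ∎

The next estimate is standard in adjunction theory; compare [And95]. We include a proof for log canonical varieties.

**Lemma 5.2.** *Let $X$ be log canonical, and let $\psi\colon X\to Y$ be the contraction of a $K_X$-negative extremal ray on which $K_X+tL$ vanishes. Then some fiber of $\psi$ has dimension at least $t-1$.*

*Proof.* Suppose that all fibers have dimension at most $s$, with $s+1<t$. For $1\le i\le s$, the divisor $-(i+1)L-K_X$ is $\psi$-ample. The vanishing theorem for log canonical varieties [Fuj11, Theorem 8.1] gives
$$R^i\psi_*\mathcal O_X(-(i+1)L)=0.$$
The same vanishing holds for $i>s$ by dimension. So $\mathcal O_X(-L)$ is $0$-regular over $Y$ with respect to the very ample divisor $L$. It is therefore $\psi$-generated [Laz04, Example 1.8.24]. This is absurd, as it has negative degree on a contracted curve. ∎

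**Theorem 5.3.** *Let $X\subset\mathbb P^N$ be defective. Assume that*

(a) *$X$ has canonical singularities, or*

(b) *$X$ is log canonical and $\operatorname{def}(X)\ge n/2$.*

*Then the contact lines span a $K_X$-negative extremal ray. Its contraction $\psi\colon X\to Y$ is of fiber type, and a general fiber $G$ satisfies $\operatorname{def}(X)=\operatorname{def}(G)-\dim Y$. If $X$ is $\mathbb Q$-factorial, then $\psi$ is the fibration of Theorem 3.1.*

*Proof.* Set $\tau=-K_X\cdot\ell$. Restricting a log resolution of $X$ to a general fiber $F$ of $\phi$, we see that $F$ is canonical in case (a) and log canonical in case (b), and that $K_F=K_X|_F$. Since $\rho_F=1$, we have $-K_F\equiv\tau L|_F$.

We apply Proposition 4.1 to $F$ and to *its own* contact loci, which have dimension $\operatorname{def}(X)+m$. This gives
$$\begin{aligned}\tau&\ge\operatorname{def}(F)+1\ge m+2&&\text{in case (a)},\\ \tau&\ge2\operatorname{def}(F)+1-\dim F=2\operatorname{def}(X)-n+3m+1\ge3m+1&&\text{in case (b)}.\end{aligned}\tag{5}$$
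If $m=0$, then $\rho_X=1$ and $\tau>0$, so the theorem holds with $Y$ a point. Assume that $m>0$. Then $\tau>m+1$ in both cases.

The cone and contraction theorems hold for $X$ [Fuj11, Theorem 1.1]. Let $R$ be a $K_X$-negative extremal ray with $(K_X+\tau L)\cdot R\le0$. By Lemma 5.2, its contraction has a fiber of dimension at least $\tau-1>m$. By Lemma 5.1 this fiber contains a curve proportional to $\ell$. Hence $R=\mathbb R_{\ge0}[\ell]$.

Now write
$$\overline{\operatorname{NE}}(X)=\overline{\operatorname{NE}}(X)_{K_X+\frac\tau2L\ge0}+R_1+\dots+R_q,$$
where the $R_i$ are $K_X$-negative extremal rays. The divisor $K_X+\tau L$ is positive on every nonzero class of the first summand, and on every $R_i$ other than $\mathbb R_{\ge0}[\ell]$. It vanishes on $\ell$. So it is nef, and the face it defines is exactly $\mathbb R_{\ge0}[\ell]$.

The contraction $\psi$ of this ray contracts the contact loci. It is therefore of fiber type, and Theorem 2.2 gives the formula for the defect.

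Suppose finally that $X$ is $\mathbb Q$-factorial. We argue as in [BCD07]. A general fiber $G$ contains a general fiber $F$ of $\phi$. If $G\ne F$, choose a regular function $g$ on $Z^0$ such that $g\circ\phi$ is nonconstant on $G\cap X^0$. Choose one of its values $c$ there, different from its value on $F$.

The closure $D$ of $\{g\circ\phi=c\}$ in $X$ is a divisor which meets $G$ and misses $F$. It is $\mathbb Q$-Cartier, and $D\cdot\ell=0$. But $G$ contains an irreducible curve which meets $D$ without lying in it. This curve is proportional to $\ell$, a contradiction. ∎

The following extends the criterion of [CDR08, Corollary 5.5] to canonical varieties which need not be toric.

**Corollary 5.4.** *A variety $X\subset\mathbb P^N$ with canonical singularities is defective if and only if it has a $K_X$-negative elementary contraction whose general fiber $G$ satisfies $\dim G+\operatorname{def}(G)>n$. Such a contraction is unique, and $\operatorname{def}(X)=\dim G+\operatorname{def}(G)-n$.*

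*Proof.* Theorem 5.3 gives existence. Conversely, given such a contraction, Theorem 2.2 shows that $X$ has the stated defect and that the contact lines are contracted. This determines the ray. ∎

*Remark* 5.5. We do not know whether the contact lines of a $\mathbb Q$-factorial log terminal variety always span an extremal ray. This is true for toric varieties by [BCD07]. By Example 4.4, such a ray need not be $K_X$-negative.

## 6. Boundedness of the fibers

We use Birkar's theorem that $\varepsilon$-log canonical Fano varieties of a given dimension form a bounded family, and in particular have bounded anticanonical volume [Bir21, Theorem 1.1]. The dimension of our fibers is unbounded, but (5) allows us to pass to linear sections of bounded dimension which are still Fano.

**Theorem 6.1.** *For every $r\ge0$ and $0<\varepsilon\le1$ there is an integer $C=C(r,\varepsilon)$ with the following property. Let $X$ be a defective $\varepsilon$-log canonical variety satisfying* (a) *or* (b), *with $n-\operatorname{def}(X)=r$. Then in Theorem 3.1 we have $\dim Z\le r/2$, and $F$ is a linear space or a cone, with possibly empty vertex, over a variety of degree at most $C$ in $\mathbb P^C$.*

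*Proof.* Set $f=\dim F$, $d=\deg F$, and $s=f-\operatorname{def}(F)$. By (3) we have $0\le s=r-2\dim Z\le r$. If $s=0$, then $F$ is linear. Assume that $s\ge1$.

We first bound $d$. The variety $F$ is $\varepsilon$-log canonical, and $-K_F\equiv\tau L$. Let $F'$ be its section by $c$ general hyperplanes, where
$$c=f-s\ \text{ in case (a)},\qquad c=f-2s\ \text{ in case (b)}.$$
By (5) we have $c\ge0$ and $\tau-c\ge1$. The section $F'$ has dimension $s$ or $2s$. It is $\varepsilon$-log canonical by Bertini's theorem [KM98, Lemma 5.17], and $-K_{F'}\equiv(\tau-c)L$. So $F'$ is Fano, and
$$d\le(-K_{F'})^{\dim F'}.$$
Birkar's theorem bounds the right-hand side in terms of $r$ and $\varepsilon$.

Next we bound the dual variety. Regard $F$ as a subvariety of its linear span, where it has codimension $e$ with $1\le e\le d-1$. Then
$$\dim F^*=e-1+s\le d-2+r.$$
A general projection $F_1\subset\mathbb P^{f+1}$ of $F$ is a hypersurface of degree $d$. Its dual $F_1^*$ is a general linear section of $F^*$ of dimension $s$, so the two duals have the same degree (see [Pie78, §4]). A general $s$-dimensional linear section of $F_1$ dominates $F_1^*$ under the Gauss map of $F_1$, which is given by forms of degree $d-1$. Hence
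$$\deg F^*\le d(d-1)^s.$$

The linear span of $F^*$ has dimension $M\le\dim F^*+\deg F^*-1$, which is now bounded. By biduality, $F$ is a cone whose vertex is the annihilator of this span. Its base is a variety of degree $d$ in $\mathbb P^M$. ∎

A cone is determined by its singularity at the vertex. This lets us recover the joins of [CDR08] from a purely local hypothesis.

**Corollary 6.2.** *For every $r$ and $\varepsilon$ there is an integer $n_0$ with the following property. Let $X\subset\mathbb P^N$ have $\varepsilon$-log canonical abelian quotient singularities, with $n\ge n_0$ and $\operatorname{def}(X)=n-r$. Then $X$ has an elementary contraction $X\to Z$ whose general fiber is a $\mathbb Q$-factorial toric variety of Picard number one. This fiber is the projective join of $\operatorname{def}(X)+\dim Z+1$ pairwise disjoint invariant subvarieties.*

*Proof.* Take $n_0>\max(2r,\ C(r,\varepsilon)+r/2)$. The variety $X$ is $\mathbb Q$-factorial and satisfies (b), so its contact fibration is an elementary contraction. By Theorem 6.1, a general fiber $F$ is a cone with nonempty vertex. By generic smoothness on local covers, $F$ has abelian quotient singularities.

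Let $S$ be the homogeneous coordinate ring of $F$. Since $F$ is a cone, $\operatorname{Spec}S$ is the product of $\mathbb A^1$ with an affine neighborhood of a vertex point of $F$. So $S$ is normal, and its singularity at the origin is a quotient by a finite abelian group $\Pi$ without reflections.

The smooth locus of $\operatorname{Spec}S$ has fundamental group $\Pi$. Let $\widetilde S$ be the normalization of $S$ in its universal cover. The $\mathbb C^*$-action lifts after a finite cover of $\mathbb C^*$, and the lifted action commutes with $\Pi$. Thus $\widetilde S$ is positively graded and regular at the origin, so it is a polynomial ring. We can choose homogeneous variables on which $\Pi$ acts diagonally.

It follows that $F=\operatorname{Proj}\widetilde S^{\,\Pi}$ is toric and $\mathbb Q$-factorial. It has Picard number one and defect $\operatorname{def}(X)+\dim Z$. The description as a join is then [CDR08, Corollary 2.8]. ∎

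Example 4.4 shows that some lower bound on $n$ is needed in Corollary 6.2. The last example shows the role of the singularities in Theorem 6.1.

*Example* 6.3. Cones over rational normal curves are log terminal, have $r=1$, and have unbounded degree. So $C$ must depend on $\varepsilon$.

For normal varieties one cannot even force a vertex. Let $q\ge3$ and $d\ge2$, and let $g_1,\dots,g_k$ be a basis of the forms of degree $d$ in $y_1,\dots,y_q$. Consider the hypersurface of Perazzo type
$$X=\{x_1g_1(y)+\dots+x_kg_k(y)=0\}\subset\mathbb P^{k+q-1}.$$
Its singular locus $\{y=0\}$ has codimension $q-1$ in $X$, so $X$ is normal. The dual variety is the closure of the set of points $[g_1(y):\dots:g_k(y):\eta]$ with $\eta(y)=0$. It is nondegenerate of dimension $2q-2$. Hence $X$ is not a cone, $r=2q-2$, and $F=X$ by Theorem 3.2. For fixed $q$, the dimension of $X$ tends to infinity with $d$.

Blowing up $\{y=0\}$ resolves $X$, with a single exceptional divisor of discrepancy $q-1-d$. So $X$ is canonical exactly when $d\le q-1$. Taking $d=q-1$ gives $C(r,1)\ge\binom r{r/2}$ for even $r\ge4$.
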